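\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\noindent{\Large\bf A short proof of orthogonality and completeness\\[3pt]
for little and big $q$-Jacobi polynomials and their duals}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Atakishiyev and Klimyk proved that the matrices of normalized little and
big $q$-Jacobi polynomials are unitary. They deduced explicit
orthogonality relations for the dual polynomials, whose measure is
extremal in the little case and not extremal in the big case. We prove
all of this by one short argument, which uses no summation or
transformation formula. The $q$-difference operator acts by a two-term
relation on the Newton polynomials attached to either end of the lattice.
Below the degree of an eigenpolynomial, this relation gives the polynomial
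and its duals. Above that degree it gives the norm, because the normalized
Newton polynomials of the left end converge to the indicator function of
the right end.
\end{abstract}

{\bf Key words.} Little and big $q$-Jacobi polynomials, dual
orthogonality, Newton basis, extremal measure
\medskip

{\bf AMS subject classification.} 33D45, 42C05, 47B36

\section{Introduction}

Polynomials orthogonal on a finite set give rise to a square orthogonal
matrix, and the columns of this matrix carry a second, dual,
orthogonality. For the $q$-Racah polynomials and their relatives the dual
functions are again polynomials (see \cite{Le,Te}). On an infinite set
more has to be done: the rows must be shown to be complete, and polynomial
families must be extracted from the columns.

Atakishiyev and Klimyk \cite{AK} did this for the little and big
$q$-Jacobi polynomials. Their main result is that the normalized values of
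these polynomials, indexed by the degree $m$ and the lattice point $x$,
form a unitary matrix:
\begin{equation}\label{unit}
\sum_x U_{mx}U_{m'x}=\delta_{mm'},\qquad
\sum_m U_{mx}U_{my}=\delta_{xy}.
\end{equation}
The first relation is the orthogonality found by Andrews and Askey
\cite{AA1,AA2}, and it determines the spectra of two Jacobi operators
$I_1$ and $I_2$. The second is an orthogonality relation for dual
polynomials of type ${}_3\phi_1$ and ${}_3\phi_2$. The dual little
polynomials are complete in their $L^2$ space. The dual big polynomials
are not, and their orthogonal complement is spanned by a second family of
the same kind. These dual orthogonality relations are also connected with
earlier work of Askey and Ismail \cite{AI} and of Rosengren \cite{Ro}; a
recent account is \cite{CCW}.

The proof in \cite{AK} constructs the eigenvectors of $I_1$ and $I_2$ one
at a time. It takes the recurrence relations and $q$-difference equations
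as known. It also uses limiting cases of the very-well-poised
${}_6\phi_5$ sum, the $q$-binomial theorem, the terminating and
nonterminating $q$-Vandermonde sums, and two series transformations from
\cite{GR}. The shortest alternative known to us starts from the first
relation in (\ref{unit}) and adds the density of polynomials. In that
approach one proves the first relation with shift operators that change
the parameters (see \cite{Ko,Kl}), evaluates the total mass separately as
a $q$-beta integral, and transforms the series to reach the dual
polynomials.

In this paper these three steps are replaced by a single two-term
relation, formula (\ref{two}) below. The parameters stay fixed, the two
families are treated together, and no series has to be summed or
transformed. The proof occupies sections 2--4. Sections 5--8 only
substitute the data of each family to obtain the statements of \cite{AK}.

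Several ingredients are known. The symmetry of the $q$-difference operator
is classical; the cancellation between the two halves of the big
$q$-Jacobi lattice is studied by Odake and Sasaki \cite{OS}. The two-term
action on Newton bases, and the series and duality that follow from it,
are the basis of the work of Vinet and Zhedanov \cite{VZ} and of
Verde-Star \cite{Ve}. The recursion (\ref{rec}) appears in \cite{VZ} for
$m=0$, and its solution is the inverse coefficient matrix of \cite{Ve}.
For finite lattices, Terwilliger \cite{Te} expresses the norms through the
two split sequences of a Leonard pair, which correspond to our
$\gamma^u_k$ and $\gamma^v_k$. The step that we have not found in the
literature is the limit (\ref{delta}). It carries this finite mechanism
over to the infinite lattice, and it evaluates all the norms, the total
mass included, at once.

We fix $0<q<1$ and use the notation of \cite{GR} for $q$-shifted
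factorials and basic hypergeometric series. All Hilbert spaces are real.
As in \cite{AK}, a measure is called extremal if the polynomials are dense
in its $L^2$ space. The value $abq=1$ is allowed: a factor $1-abq$ that
occurs in both the numerator and the denominator of a formula is to be
cancelled.

\section{The $q$-difference operator $L$}

We consider the operator
\[
Lf(x)=\frac{A(x)}{x^2}\bigl(f(qx)-f(x)\bigr)
     +\frac{C(x)}{x^2}\bigl(f(x/q)-f(x)\bigr),\qquad C(x)=(x-u)(x-v),
\]
and a weight $w$ on the set $X$ of nonzero numbers of the form $uq^n$ or
$vq^n$, $n\ge0$. In the {\it little case}, $0<a<q^{-1}$, $b<q^{-1}$ and
\[
u=0,\quad v=1,\quad A(x)=ax(bqx-1),\quad
w(q^n)=\frac{(bq;q)_n}{(q;q)_n}(aq)^n .
\]
In the {\it big case}, $0<a,b<q^{-1}$, $c<0$ and
\[
u=cq,\quad v=aq,\quad A(x)=aq(x-1)(bx-c),\quad
w(x)=|x|\,\frac{(x/a,x/c;q)_\infty}{(x,bx/c;q)_\infty}.
\]
In both cases $u\le0<v$, the weight is positive and summable, and
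\begin{equation}\label{pearson}
C(qx)w(qx)=q^2A(x)w(x),\qquad x\in X.
\end{equation}
Put $\ip fg=\sum_{x\in X}w(x)f(x)g(x)$.

The action of $L$ on monomials is
\begin{equation}\label{mono}
Lx^k=(q^{-k}-1)\,x^{k-2}\bigl(C(x)-q^kA(x)\bigr).
\end{equation}
Since $C(0)=qA(0)$, this is a polynomial, equal to $\lambda_kx^k$ plus
lower terms, where $\lambda_k=(q^{-k}-1)(1-abq^{k+1})$. The numbers
$\lambda_k$ are distinct, because $abq^2<1$ and
\begin{equation}\label{diff}
\lambda_m-\lambda_k=-q^{-k}(1-q^{k-m})(1-abq^{m+k+1}).
\end{equation}

For polynomials $f$ and $g$, let
\[
E(x)=\frac{w(x)A(x)}{x}\cdot\frac{g(x)f(qx)-f(x)g(qx)}{x}.
\]
By (\ref{pearson}), $w(x)(g\,Lf-f\,Lg)(x)=E(x)-E(x/q)$, where the last
term is absent if $x$ is $u$ or $v$. The sum over each geometric sequence
in $X$ therefore telescopes to the limit of $E$ along that sequence. The
second factor of $E$ is a polynomial. The first factor tends to $0$ in the
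little case. In the big case it tends to $\pm A(0)$ as $x\to\pm0$, so the
two limits cancel. Hence {\it $\ip{Lf}g=\ip f{Lg}$ for all polynomials $f$
and $g$.}

\section{Newton bases and eigenpolynomials of $L$}

For $z=u$ and $z=v$, let
$\varphi^z_k(x)=\prod_{i=0}^{k-1}(x-zq^i)$. We show that for $k\ge1$
\begin{equation}\label{two}
L\varphi^z_k=\lambda_k\varphi^z_k-(q^{-k}-1)\gamma^z_k\,\varphi^z_{k-1}
\end{equation}
with constants $\gamma^z_k$. If $z=0$, this is (\ref{mono}), with
$\gamma^z_k=1-aq^k$. Let $z\ne0$. The polynomial
$L\varphi^z_k-\lambda_k\varphi^z_k$ has degree less than $k$. It vanishes
at $z,zq,\dots,zq^{k-2}$, since $\varphi^z_k(x)$, $\varphi^z_k(qx)$ and
$C(x)\varphi^z_k(x/q)$ all do. So it is a multiple of $\varphi^z_{k-1}$.
At $y=zq^{k-1}$ only the term containing
$\varphi^z_k(qy)=(q^k-1)y\,\varphi^z_{k-1}(y)$ survives. This proves
(\ref{two}), with $\gamma^z_k=q^kA(y)/y$.

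The operator $L$ is unchanged if the pairs $(A,q)$ and $(C,q^{-1})$ are
interchanged. In the big case $A(1)=0$, so the same argument proves
(\ref{two}) for a third basis,
$\varphi^*_k(x)=\prod_{i=0}^{k-1}(x-q^{-i})$, with $\gamma^*_k=-C(y)/y$
and $y=q^{1-k}$. The products $\Gamma^z_k=\gamma^z_1\cdots\gamma^z_k$ are
nonzero and are given by
\begin{equation}\label{table}
\begin{array}{lll}
\mbox{little:}&\Gamma^u_k=(aq;q)_k,&
 \Gamma^v_k=(-a)^kq^{k(k+1)/2}(bq;q)_k;\\[4pt]
\mbox{big:}&\Gamma^u_k=(aq)^k(bq,cq;q)_k,&
 \Gamma^v_k=(cq)^k(aq,abq/c;q)_k,\\[4pt]
&\multicolumn{2}{l}{\Gamma^*_k=(-1)^kq^{-k(k-1)/2}(aq,cq;q)_k .}
\end{array}
\end{equation}

In each basis, (\ref{two}) shows that $\sum_kc_k\varphi^z_k$ is an
eigenfunction with eigenvalue $\lambda_m$ exactly when
$(\lambda_m-\lambda_k)c_k=-(q^{-k-1}-1)\gamma^z_{k+1}c_{k+1}$ for all $k$.
By (\ref{diff}), the solution with $c_0=1$ is
\begin{equation}\label{R}
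R^z_m(x)=\sum_{k=0}^m\frac{(q^{-m},abq^{m+1};q)_k}{(q;q)_k}\,q^k\,
\frac{\varphi^z_k(x)}{\Gamma^z_k}.
\end{equation}
Its leading coefficient is $\ell_m/\Gamma^z_m$, where
$\ell_m=(-1)^mq^{-m(m-1)/2}(abq^{m+1};q)_m\ne0$. Also $R^v_m(v)=1$.

Since the $\lambda_m$ are distinct, an eigenpolynomial of degree $m$ is
unique up to a factor. By the symmetry of $L$, eigenpolynomials of
different degrees are orthogonal. Thus {\it the polynomials
$\Gamma^z_mR^z_m$ do not depend on the choice of basis, and they are
mutually orthogonal.} In particular,
\[
R^u_m=\kappa_mR^v_m,\qquad \kappa_m:=\Gamma^v_m/\Gamma^u_m .
\]

\section{Norms and unitarity of the matrix $U$}

Fix $m$ and put $t_k=\ip{R^v_m}{\varphi^u_k}$. Take the scalar product of
(\ref{two}) with $R^v_m$ and use the symmetry of $L$. By (\ref{diff}),
\begin{equation}\label{rec}
(1-q^{k-m})(1-abq^{m+k+1})\,t_k=(1-q^k)\,\gamma^u_k\,t_{k-1}.
\end{equation}
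Hence, for $k\ge m$,
\begin{equation}\label{up}
\frac{t_k}{\Gamma^u_k}=\frac{t_m}{\Gamma^u_m}\cdot
\frac{(q;q)_k}{(q;q)_m\,(q,abq^{2m+2};q)_{k-m}} .
\end{equation}

We find $t_m$ by letting $k\to\infty$. Consider
\[
\frac{\varphi^u_k(x)}{\varphi^u_k(v)}
=\prod_{i=0}^{k-1}\frac{x-uq^i}{v-uq^i},\qquad x\in X.
\]
If $0<x<v$, every factor is positive and at most $(x-u)/(v-u)<1$. If
$x=uq^n$, the factors with $i<n$ lie in $(0,1)$, and the factor with $i=n$
is zero. So the product lies in $[0,1]$ and tends to the indicator
function of the point $v$. By dominated convergence,
\begin{equation}\label{delta}
\lim_{k\to\infty}\frac{t_k}{\varphi^u_k(v)}=w(v)R^v_m(v)=w(v).
\end{equation}
By (\ref{table}), the limit
$\Omega=\lim_k\varphi^u_k(v)/\Gamma^u_k$ exists. It equals
$1/(aq;q)_\infty$ in the little case and
$(c/a;q)_\infty/(bq,cq;q)_\infty$ in the big case. The limit of (\ref{up})
now reads
\[
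t_m/\Gamma^u_m=w(v)\,\Omega\,(q;q)_m\,(abq^{2m+2};q)_\infty .
\]
Since $R^v_m$ is orthogonal to polynomials of lower degree,
$\ip{R^u_m}{R^v_m}=\ell_mt_m/\Gamma^u_m$. That is,
\begin{equation}\label{norm}
\ip{R^u_m}{R^v_m}=\frac M{\sigma_m},\qquad
M:=w(v)\,\Omega\,(abq^2;q)_\infty ,
\end{equation}
where
\[
\sigma_m:=(-1)^mq^{m(m-1)/2}\,
\frac{(1-abq^{2m+1})(abq;q)_m}{(1-abq)(q;q)_m}.
\]
In particular, $\|R^v_m\|^2=M/(\sigma_m\kappa_m)$, and the case $m=0$
shows that $M$ is the total mass of $w$.

For $y\in X$, the polynomials $\bigl(1-(x-y)^2/(v-u)^2\bigr)^N$ are
bounded by $1$ on $X$ and tend to the indicator function of $y$ as
$N\to\infty$. So polynomials are dense in $\ell^2(X,w)$, and the rows of
the matrix
\[
U_{mx}=\bigl(\sigma_m\kappa_mw(x)/M\bigr)^{1/2}R^v_m(x)
\]
form an orthonormal basis of $\ell^2(X)$. We have proved the main
statement: {\it the matrix $U$ is unitary. Consequently, the functions
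$m\mapsto R^v_m(x)$, $x\in X$, form an orthogonal basis of the $\ell^2$
space with weight $\sigma_m\kappa_m$, and}
\begin{equation}\label{master}
\sum_{m=0}^\infty\sigma_m\,R^u_m(x)R^v_m(y)=\frac M{w(x)}\,\delta_{xy},
\qquad x,y\in X.
\end{equation}

\section{Little $q$-Jacobi polynomials and the spectrum of $I_1$}

In the little case $\varphi^u_k=x^k$, so (\ref{R}) is the usual series
\[
R^u_m(x)=p_m(x):={}_2\phi_1(q^{-m},abq^{m+1};aq;q,qx).
\]
Here
\[
M=\frac{(abq^2;q)_\infty}{(aq;q)_\infty},\qquad
\kappa_m=(-a)^mq^{m(m+1)/2}\frac{(bq;q)_m}{(aq;q)_m}.
\]
By (\ref{norm}), $\|p_m\|^2=M\kappa_m/\sigma_m$. This gives relation (4.8)
of \cite{AK}:
\begin{multline}\label{little}
\sum_{n=0}^\infty\frac{(bq;q)_n(aq)^n}{(q;q)_n}\,p_m(q^n)p_{m'}(q^n)\\
=\frac{(abq^2;q)_\infty}{(aq;q)_\infty}\,
\frac{(1-abq)(aq)^m(bq,q;q)_m}{(1-abq^{2m+1})(abq,aq;q)_m}\,\delta_{mm'}.
\end{multline}

By orthogonality, $xp_m$ is a combination of $p_{m+1}$, $p_m$ and
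$p_{m-1}$. The coefficient $s_m$ of $p_{m+1}$ is the ratio of the leading
coefficients of $p_m$ and $p_{m+1}$. The coefficient of $p_{m-1}$ is
$s_{m-1}\|p_m\|^2/\|p_{m-1}\|^2$. The remaining one is fixed by
$p_m(0)=1$. Thus
$xp_m=-\alpha_mp_{m+1}+(\alpha_m+\beta_m)p_m-\beta_mp_{m-1}$, where
$\beta_0=0$ and
\[
\alpha_m=\frac{q^m(1-aq^{m+1})(1-abq^{m+1})}
{(1-abq^{2m+1})(1-abq^{2m+2})},\qquad
\beta_m=\frac{aq^m(1-q^m)(1-bq^m)}{(1-abq^{2m})(1-abq^{2m+1})}.
\]
In the orthonormal basis $p_m/\|p_m\|$, multiplication by $x$ therefore
has diagonal entries $\alpha_m+\beta_m$ and off-diagonal entries
$-(\alpha_m\beta_{m+1})^{1/2}$. This is the matrix of the operator $I_1$
in formula (3.2) of \cite{AK}. Hence {\it the spectrum of $I_1$ consists
of the simple eigenvalues $q^n$, $n\ge0$, and their limit point $0$.}

\section{Duals of the little $q$-Jacobi polynomials}

Put $\mu(m)=q^{-m}+abq^{m+1}$. Here and in section 8 we use the identities
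\begin{equation}\label{newt}
\begin{gathered}
\varphi^z_k(zq^n)=(zq^n)^k(q^{-n};q)_k,\\
(q^{-m},abq^{m+1};q)_k=\prod_{i=0}^{k-1}
\bigl(1-q^i\mu(m)+abq^{2i+1}\bigr).
\end{gathered}
\end{equation}
By the first of them, (\ref{R}) reads, term by term,
\[
R^v_m(q^n)=d_n(\mu(m)):={}_3\phi_1(q^{-m},abq^{m+1},q^{-n};bq;q,q^n/a).
\]
By the second, $d_n$ is a polynomial of degree $n$. It is the dual little
$q$-Jacobi polynomial of \cite{AK}. Formula (\ref{master}), with
$R^u_m=\kappa_mR^v_m$, is relation (5.5) of that paper:
\begin{multline}\label{duallittle}
\sum_{m=0}^\infty
\frac{(1-abq^{2m+1})(abq,bq;q)_m}{(1-abq)(aq,q;q)_m}\,a^mq^{m^2}
d_n(\mu(m))\,d_{n'}(\mu(m))\\
=\frac{(abq^2;q)_\infty}{(aq;q)_\infty}\,
\frac{(q;q)_n}{(bq;q)_n(aq)^n}\,\delta_{nn'}.
\end{multline}
The points $q^n$ exhaust $X$. Therefore {\it the polynomials $d_n$ form an
orthogonal basis, and the measure in {\rm(\ref{duallittle})} is extremal.}

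\section{Big $q$-Jacobi polynomials and the spectrum of $I_2$}

In the big case $\varphi^*_k/\Gamma^*_k=(x;q)_k/(aq,cq;q)_k$, so (\ref{R})
is the usual series
\[
R^*_m(x)=P_m(x):={}_3\phi_2(q^{-m},abq^{m+1},x;aq,cq;q,q).
\]
Since $\Gamma^*_mP_m=\Gamma^u_mR^u_m=\Gamma^v_mR^v_m$, formula
(\ref{norm}) gives
$\|P_m\|^2=\Gamma^u_m\Gamma^v_m(\Gamma^*_m)^{-2}M/\sigma_m$. From the
definitions of $w$ and $M$,
\begin{align*}
\omega_n&:=\frac{w(aq^{n+1})}M
=\frac{(bq,cq;q)_\infty}{(abq^2,c/a;q)_\infty}\,
\frac{(aq,abq/c;q)_n}{(aq/c,q;q)_n}\,q^n,\\
\omega'_n&:=\frac{w(cq^{n+1})}M
=\frac{(aq,abq/c;q)_\infty}{(abq^2,a/c;q)_\infty}\,
\frac{(bq,cq;q)_n}{(cq/a,q;q)_n}\,q^n,
\end{align*}
where the second line uses $(1-c/a)/(1-a/c)=-c/a$. We obtain relation
(7.13) of \cite{AK}:
\begin{multline}\label{big}
\sum_{n=0}^\infty\Bigl(\omega_n\,P_m(aq^{n+1})P_{m'}(aq^{n+1})
+\omega'_n\,P_m(cq^{n+1})P_{m'}(cq^{n+1})\Bigr)\\
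=\frac{(1-abq)(bq,abq/c,q;q)_m}{(1-abq^{2m+1})(aq,abq,cq;q)_m}\,
(-ac)^mq^{m(m+3)/2}\,\delta_{mm'}.
\end{multline}

The argument of section 5, now with $P_m(1)=1$, gives
$xP_m=\alpha_mP_{m+1}+(1-\alpha_m-\beta_m)P_m+\beta_mP_{m-1}$. This time
$\beta_0=0$ and
\begin{align*}
\alpha_m&=\frac{(1-aq^{m+1})(1-cq^{m+1})(1-abq^{m+1})}
{(1-abq^{2m+1})(1-abq^{2m+2})},\\
\beta_m&=\frac{-acq^{m+1}(1-q^m)(1-bq^m)(1-abq^m/c)}
{(1-abq^{2m})(1-abq^{2m+1})}.
\end{align*}
In the basis $P_m/\|P_m\|$, multiplication by $x$ has diagonal entries
$1-\alpha_m-\beta_m$ and off-diagonal entries
$(\alpha_m\beta_{m+1})^{1/2}$. This is the matrix of $I_2$ in formula
(6.2) of \cite{AK}. Hence {\it the spectrum of $I_2$ consists of the
simple eigenvalues $aq^{n+1}$ and $cq^{n+1}$, $n\ge0$, and their limit
point $0$.}

\section{Duals of the big $q$-Jacobi polynomials}

By (\ref{table}) and (\ref{newt}), formula (\ref{R}) reads, again term by
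term,
\begin{align*}
R^v_m(aq^{n+1})&=D_n(\mu(m)):=
{}_3\phi_2(q^{-m},abq^{m+1},q^{-n};aq,abq/c;q,aq^{n+1}/c),\\
R^u_m(cq^{n+1})&=D'_n(\mu(m)):=
{}_3\phi_2(q^{-m},abq^{m+1},q^{-n};bq,cq;q,cq^{n+1}/a).
\end{align*}
Both are polynomials of degree $n$ in $\mu(m)$. They are the dual big
$q$-Jacobi polynomials of \cite{AK} with parameters $(a,b,c)$ and
$(b,a,ab/c)$, respectively. Now
\[
\kappa_m=\Bigl(\frac ca\Bigr)^m\frac{(aq,abq/c;q)_m}{(bq,cq;q)_m}.
\]
For $x,y>0$, formula (\ref{master}) is relation (8.9) of \cite{AK}:
\begin{multline}\label{dualbig}
\sum_{m=0}^\infty
\frac{(1-abq^{2m+1})(aq,abq,abq/c;q)_m}{(1-abq)(bq,cq,q;q)_m}
\Bigl(-\frac ca\Bigr)^mq^{m(m-1)/2}D_n(\mu(m))\,D_{n'}(\mu(m))\\
=\frac{(abq^2,c/a;q)_\infty}{(bq,cq;q)_\infty}\,
\frac{(aq/c,q;q)_n}{(aq,abq/c;q)_n\,q^n}\,\delta_{nn'}.
\end{multline}
For $x,y<0$ and for $x<0<y$ it gives, respectively,
\begin{align}
\sum_{m=0}^\infty\frac{\sigma_m}{\kappa_m}\,
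D'_n(\mu(m))\,D'_{n'}(\mu(m))&=\frac{\delta_{nn'}}{\omega'_n},\\
\sum_{m=0}^\infty\sigma_m\,D'_n(\mu(m))\,D_{n'}(\mu(m))&=0 .
\end{align}
These are relations (8.6) and (8.7) of \cite{AK}, written in terms of the
dual polynomials. The last one, with $n=0$, shows that $\sigma_m$
annihilates every polynomial in $\mu(m)$, which also gives (8.12) there.

The columns of $U$ now fall into two families, one for each half of $X$.
By section 4, {\it the functions $D_n(\mu(m))$ and
$\kappa_m^{-1}D'_n(\mu(m))$, $n\ge0$, together form an orthogonal basis of
the $L^2$ space of the measure in {\rm(\ref{dualbig})}. In particular,
this measure is not extremal.} By a theorem of M.~Riesz
\cite[Section 2.3]{Ak}, polynomials are dense in $L^2$ of any positive
measure on $\mathbb R$ that is determined by its moments. So {\it the
moment problem for the polynomials $D_n$ is indeterminate.}

\section{Concluding remarks}

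The nonterminating summation formulas on which \cite{AK} relies are
consequences of the argument above. The cases $m=m'=0$ of (\ref{little})
and (\ref{big}) are the $q$-binomial theorem and the nonterminating
$q$-Vandermonde sum, for the present ranges of the parameters. The cases
$n=n'=0$ of (\ref{duallittle}) and (\ref{dualbig}) are the limiting
${}_6\phi_5$ sums (A.1) and (A.6) of \cite{AK}.

The proof also shows why the two measures behave differently. Each nonzero
root of $C$ starts a geometric sequence in $X$, and each such sequence
carries one family of dual polynomials. In the little case there is one
nonzero root, and one family fills the space. In the big case there are
two, and both families are needed.

\end{document}
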